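\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Wc}{W_{\rm cell}}
\newcommand{\Wo}{W_{\rm cont}}
\newcommand{\dg}{\bar{\nabla}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large From atomistic systems to nonlinear elasticity\\ without interpenetration of matter}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
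\end{center}

\begin{abstract}
We determine the continuum limit of planar atomistic systems whose deformations have to be one-to-one and orientation preserving on the scale of the lattice. For general finite range interactions with $p$-growth, the $\Gamma$-limit at every deformation with almost everywhere nonvanishing gradient is an elastic energy. Its density is given by a cell formula over non-interpenetrating configurations. For unit cell energies with the natural symmetries of a Bravais lattice the convergence holds at all deformations, with and without boundary conditions, and minimizers converge. The main tool is an extension theorem for polygonal arcs which does not refine the lattice. In three dimensions we construct a periodic multi-lattice on which the same constraint leads to a limit that is not an integral functional.
\end{abstract}

\section{Introduction}

The purpose of this paper is to derive nonlinear elasticity from atomistic models in which matter cannot pass through itself. Non-interpenetration is a basic requirement of the continuum theory and the source of several of its open problems, see \cite{Ball}. It is absent from the general discrete-to-continuum theorems.

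Alicandro and Cicalese \cite{AC} proved that lattice energies with pair interactions converge to integral functionals. Braun and Schmidt \cite{BS} extended this to multi-body interactions of finite range. In both works the energy is finite on all configurations, so that cells may be turned inside out. The same is true of the stochastic lattices with volumetric terms in \cite{ACG}. Duerinckx and Gloria \cite{DG} allow unbounded integrands, but of convex growth, which excludes a determinant constraint.

On the other hand, such a constraint is part of the mass-spring model for which Friesecke and Theil \cite{FT} established the Cauchy-Born rule near $SO(2)$. In the extension \cite{CDKM} of their result it is replaced by an energetic penalty. Braides and Gelli \cite{BG} studied the constraint for Lennard-Jones lattices and exhibited its effects on fracture. To our knowledge, no general continuum limit at finite strain has been obtained under this constraint. For continuum functionals there are, among others, the relaxation theorem of Conti and Dolzmann \cite{CD} and the cut-off for planar bi-Lipschitz maps of Bene\v{s}ov\'a and Kru\v{z}\'ik \cite{BK}.

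The obstacle is the change of boundary values. The cut-off by convex combinations used in \cite{AC,BS} inverts cells. Constructions with Sobolev homeomorphisms, such as the extension theorems of Hencl and Pratelli \cite{HP} and Radici \cite{Rad}, use triangulations adapted to the data, whereas a lattice is given in advance. A row of $N$ atoms may have $N$ corners, and the next row has no additional atoms with which to go around them. We show that this difficulty can be overcome in the plane, and that in space it can change the nature of the limit.

Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain and $2\le p<\infty$. For $y\colon\e\Z^2\cap\Omega\to\R^2$ we consider
\[
F_\e(y)=\begin{cases}\e^2\sum_z \Wc(\dg y(z))&\text{if $y$ is injective and preserves the orientation of all cells,}\\ \infty&\text{otherwise.}\end{cases}
\]
Here $z$ runs over the interior cells and $\dg y(z)$ collects the difference quotients of $y$ in a fixed finite neighborhood of the cell. Precise definitions are given in Section \ref{sec:model}. Assumption \ref{ass:growth} there asks for continuity and the standard $p$-growth of \cite{BS}. Assumption \ref{ass:sym} asks that $\Wc$ is a unit cell energy with two symmetries, which frame indifferent models of identical atoms naturally have. The springs of \cite{FT} satisfy both assumptions with $p=2$.

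Let $\A$ be the closure in $W^{1,p}(\Omega;\R^2)$ of the orientation preserving $C^1$-embeddings of neighborhoods of $\overline\Omega$. It contains all orientation preserving homeomorphisms in $W^{1,p}(\Omega;\R^2)$, and also their degenerations with self-contact. Our main results are the following.

\begin{thm}[$\Gamma$-convergence]\label{thm:main}
Suppose Assumption \ref{ass:growth} holds. The limit
\[
\Wo(M)=\lim_{N\to\infty}\frac1{N^2}\inf\Big\{\sum_{z\in\{0,\dots,N-1\}^2}\Wc(\dg y(z)) : y\in\B([0,N]^2,M)\Big\}
\]
exists for $\det M>0$ and extends continuously to $\{\det M\ge0\}$. Set
\[
F(y)=\int_\Omega \Wo(\nabla y)\,dx\quad\text{if } y\in\A,\qquad F(y)=\infty\quad\text{otherwise.}
\]
Then $F_\e$ $\Gamma(L^p_{loc})$-converges to $F$ at every $y$, except possibly at those $y\in\A$ for which $\{\nabla y=0\}$ has positive measure. If Assumption \ref{ass:sym} holds as well, there is no exception.
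\end{thm}

Here $\B([0,N]^2,M)$ is the set of non-interpenetrating lattice deformations with linear boundary values $M$.

\begin{thm}[Compactness]\label{thm:compact}
Suppose Assumption \ref{ass:growth} holds, $\e_k\to0$ and $\sup_k F_{\e_k}(y_k)<\infty$. After adding constants, a subsequence of $y_k$ converges locally uniformly to some $y\in\A$.
\end{thm}

The same density governs boundary value problems. Let $g$ be a smooth orientation preserving diffeomorphism of $\R^2$ which is affine outside a bounded set. Let $\A_g$ consist of those $y\in W^{1,p}(\Omega;\R^2)$ which are uniform limits of homeomorphisms $\overline\Omega\to g(\overline\Omega)$ with boundary values $g$. We write $F^g_\e$ for the discrete energy with boundary values $g$, and define $F^g$ like $F$, with $\A_g$ in place of $\A$.

\begin{thm}[Boundary values]\label{thm:bdry}
Theorem \ref{thm:main} remains true for $F^g_\e$, $F^g$ and $\A_g$. Sequences with bounded energy $F_\e^g$ have subsequences which converge uniformly to an element of $\A_g$.
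\end{thm}

\begin{cor}[Convergence of almost minimizers]\label{cor:min}
Under Assumptions \ref{ass:growth} and \ref{ass:sym}, $\inf F^g_\e\to\min F^g$. Almost minimizers of $F_\e^g$ converge uniformly, along subsequences, to minimizers of $F^g$.
\end{cor}

In particular the model of \cite{FT}, with the constraint taken in its strict form, has a continuum limit at all strains, whether or not the Cauchy-Born rule holds. For longer range interactions the exception in Theorem \ref{thm:main} does occur, because a lattice can be rolled up.

\begin{prop}\label{prop:coil}
There is a frame indifferent $\Wc$ satisfying Assumption \ref{ass:growth} such that $\Wo(0)>0$, while the $\Gamma$-limit of $F_\e$ at $y=0$ is zero.
\end{prop}

The exception disappears, and the limit density blows up under complete compression, if the cells are protected by a barrier whose height diverges slowly.

\begin{cor}\label{cor:barrier}
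Let $\Wc$ be continuous with values in $[0,\infty]$. Suppose that it satisfies the lower bound of Assumption \ref{ass:growth} and tends to $\infty$, uniformly, as the area of the deformed cell tends to zero. Let $F^K_\e$ and $\Wo^K$ correspond to the cell energy $\min\{\Wc,K(1+|\cdot|^p)\}$, and let $W_*=\sup_K\Wo^K$. Then $W_*(M)\to\infty$ as $\det M\to0$. If $K_\e\to\infty$ sufficiently slowly, $F_\e^{K_\e}$ $\Gamma$-converges to the functional which equals $\int_\Omega W_*(\nabla y)\,dx$ on $\A$ and $\infty$ elsewhere.
\end{cor}

Without the constraint, the theory of \cite{BS} applies to multi-lattices in every dimension. With the constraint it does not.

\begin{thm}[Failure of locality in three dimensions]\label{thm:3d}
Let $p>3$ and let $\Omega\subset\R^3$ be the unit ball. There are a periodic triangulation of $\R^3$ and a continuous, frame indifferent, finite range cell energy with standard $p$-growth on its vertices with the following property. Restrict the energies to deformations whose piecewise affine interpolation is injective and orientation preserving. Then, for some $M_0$ with $\det M_0>0$, the $\Gamma$-limit vanishes at $x\mapsto x$ and at $x\mapsto M_0x$, while the $\Gamma$-$\liminf$ is positive at a bi-Lipschitz map whose gradient takes only the values $\Id$ and $M_0$. Hence no subsequence has a $\Gamma$-limit of the form $\int_\Omega W(\nabla y)\,dx$ on bi-Lipschitz maps.
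\end{thm}

Two questions are left open. We do not treat a fixed cell energy which is singular at zero area, that is, $K_\e=\infty$ in Corollary \ref{cor:barrier}. And the triangulation in Theorem \ref{thm:3d} is specially constructed, so that the standard triangulation of $\Z^3$ is not decided.

The central step of the proof straightens a row of atoms by cutting off the ears of a triangulated polygon \cite{Mei}, one row after another. If each ear is given a time equal to the length of its shorter flank, counted in atoms, both the number of rows and the energy are linear in the data. The counting is the smaller-half argument familiar from data structures \cite{ST}. Theorem \ref{thm:3d} rests on an old contrast: spaces of linear embeddings are connected for convex planar discs \cite{BCH}, but isotopic linear embeddings in $\R^3$ need not be joined by linear ones \cite{Sta}. We build an obstruction of the latter kind which propagates over macroscopic distances.

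Section \ref{sec:model} contains the model and the results on planar homeomorphisms that we quote. The extension theorem is proved in Section \ref{sec:ext}. In Section \ref{sec:density} we study $\Wo$ and use the extension theorem to change boundary values. The results stated above are proved in Section \ref{sec:proofs}.

\section{The model and preliminary results}\label{sec:model}

\subsection{The atomistic model}

We work on $\Z^2$. Other Bravais lattices are obtained by a linear change of the reference variable. The cells $Q_z=z+[0,1]^2$ are cut into two triangles along a fixed diagonal, and lattice maps are identified with their piecewise affine interpolations.

Under a map $y$, a cell is \emph{oriented} if $\det\nabla y>0$ on both triangles. It is \emph{convex} if its corners are mapped to a strictly convex quadrilateral, preserving the counterclockwise order. Equivalently,
\begin{equation}\label{eq:convex}
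\det(e,v)>0
\end{equation}
for the images $e$ of both horizontal and $v$ of both vertical sides, all directed towards increasing coordinates. Either condition can serve as the constraint. We fix one of them and call a map \emph{proper} on a set of cells if all these cells satisfy it. Convex cells are proper in both cases. The first choice covers the triangular lattice.

A proper map has positive local degree at every interior point. It is therefore open, and the number of preimages of a point not in the image of the boundary is at most the degree. In particular, a proper map of $\R^2$ at bounded distance from a linear map with positive determinant is a homeomorphism.

Fix an integer $r\ge0$ and a set $\Lambda$ with $\{0,1\}^2\subset\Lambda\subset\Z^2\cap[-r,1+r]^2$. Put $\dg y(z)=(y(z+\zeta)-y(z))_{\zeta\in\Lambda}$ and
\[
E(y,U)=\sum_{Q_z\subset U}\Wc(\dg y(z)),\qquad D(y,U)=\sum_{[x,x']\subset U}|y(x)-y(x')|^p,
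\]
where the second sum runs over the horizontal and vertical lattice edges in $U$. On unions of cells $D$ is comparable to $\int|\nabla y|^p$.

\begin{ass}\label{ass:growth}
$\Wc\ge0$ is continuous, and there are $c,C>0$ such that
\[
c\,D(y,Q_z)-C\le\Wc(\dg y(z))\le C\big(1+D(y,Q_z+[-r,r]^2)\big).
\]
\end{ass}

\begin{ass}\label{ass:sym}
$\Lambda=\{0,1\}^2$, $r=0$, and $\Wc(\dg y(0))$ does not change if $y$ is replaced by $-y$ or by $y((1,1)-\cdot\,)$.
\end{ass}

The first symmetry is invariance under the rotation by $\pi$. The second is the point symmetry of a Bravais lattice.

For a lattice rectangle $R$, let $R^\circ$ be the open rectangle obtained by moving each side inwards by $r$. For $\det M>0$, let $\B(R,M)$ be the set of proper maps on $\R^2$ with $y(x)=Mx$ at all lattice points outside $R^\circ$. We set
\[
W_N(M)=N^{-2}\inf\{E(y,[0,N]^2):y\in\B([0,N]^2,M)\}.
\]
If $y\in\B(R,M)$, tiling $[0,N]^2$ by translates of $R$ gives $W_N(M)\le E(y,R)/|R|+O(1/N)$. Hence $\Wo=\lim_N W_N=\inf_N W_N$ exists, and
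\begin{equation}\label{eq:tile}
\Wo(M)\,|R|\le E(y,R)\qquad\text{for all }y\in\B(R,M).
\end{equation}
The linear map and Jensen's inequality give $c|M|^p-C\le W_N(M)\le C(1+|M|^p)$. Since being proper is an open condition, $W_N$ is upper semicontinuous.

On $\e\Z^2$ we use the same notions after rescaling to $\e^{-1}y(\e\,\cdot)$. Let $\Omega_\e$ be the union of the $\e$-cells $Q$ with $Q+[-\e r,\e r]^2\subset\Omega$. The sum in $F_\e$ extends over the cells of $\Omega_\e$, and $y$ has to be proper and injective on the union of all cells contained in $\Omega$. The functional $F^g_\e$ is given by the same sum if $y\colon\e\Z^2\to\R^2$ is proper on $\R^2$ and equals $g$ at the lattice points outside the interior of $\Omega_\e$. Otherwise it is infinite. Such maps are automatically homeomorphisms.

\subsection{Planar Sobolev homeomorphisms}

A planar homeomorphism $y\in W^{1,2}(B_{\rho'};\R^2)$ satisfies the classical estimate
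\begin{equation}\label{eq:osc}
(\osc_{B_\rho}y)^2\le\frac{C}{\log(\rho'/\rho)}\int_{B_{\rho'}}|\nabla y|^2\,dx,\qquad \rho<\rho'.
\end{equation}
The components of a locally uniform limit of homeomorphisms satisfy the maximum and minimum principles. If such a limit lies in $W^{1,2}$, it is differentiable almost everywhere \cite[Chapter VI.4]{Ric}. We also use the following three results.

\begin{thm}\label{thm:quoted}
Let $1<p<\infty$.
\begin{enumerate}[(i)]
\item {\rm\cite{IKO}} A homeomorphism $h\in W^{1,p}(U;\R^2)$ of a bounded planar domain is the uniform and $W^{1,p}$-limit of smooth diffeomorphisms $U\to h(U)$. If $h$ is a smooth diffeomorphism outside a compact subset of $U$, these can be chosen equal to $h$ outside a compact subset of $U$.
\item {\rm\cite{IO}} Let $X,Y$ be bounded simply connected Lipschitz domains, and let $h\in W^{1,p}(X;\R^2)$ be a uniform limit of homeomorphisms $\overline X\to\overline Y$. Then $h$ is the uniform and $W^{1,p}$-limit of smooth diffeomorphisms $X\to Y$ which extend continuously by $h$ to $\partial X$.
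\item {\rm\cite{Rad}} Every injective piecewise affine map $\varphi\colon\partial[0,1]^2\to\R^2$ extends to a homeomorphism $h$ of $[0,1]^2$ onto its image with $\int|\nabla h|^p\le C_p\int_{\partial[0,1]^2}|\varphi'|^p$.
\end{enumerate}
\end{thm}

Since $\Omega$ is Lipschitz, there are compactly supported smooth diffeomorphisms $\Psi_t$ of $\R^2$ with $\Psi_t(\overline\Omega)\subset\Omega$ and $\Psi_t\to{\rm id}$ in $C^1$ as $t\to0$. We have $y\circ\Psi_t\to y$ in $W^{1,p}(\Omega)$. Together with (i), this shows that $\A$ contains the orientation preserving homeomorphisms in $W^{1,p}$.

\section{An extension theorem on the lattice}\label{sec:ext}

\subsection{Statement of the extension theorem}

We call a vertex of a polygonal arc \emph{exposed} if the open ray going vertically upwards from it does not meet the arc.

\begin{thm}[Straightening of an arc]\label{thm:ext}
Let $P_i=(a_i,b_i)$, $0\le i\le n$, be the vertices of a simple polygonal arc, and let $\ell\in\N$. Suppose there are exposed vertices with indices $0=i_0<\dots<i_m=n$ such that $i_{k+1}-i_k\le\ell$ and $a_{i_0}<\dots<a_{i_m}$. Let $\Gamma$ be a non-vertical line passing strictly above all $P_i$, at vertical distance at most $H$ from them. Put $S=n+\sum_i|P_{i+1}-P_i|^p$. Then there is a lattice map $u$ on $[0,n]\times[0,2\ell]$, all of whose cells are convex, such that:
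\begin{enumerate}[(i)]
\item $u(i,0)=P_i$, and the points $u(i,2\ell)$ lie on $\Gamma$ and have strictly increasing abscissae;
\item $|u_1(i,t)-a_i|\le1+\max_{|j-i|\le\ell}|a_j-a_i|$;
\item $D(u,[0,n]\times\{t\})\le CS$ for each $t$, and
\[
D(u,[0,n]\times[0,2\ell])\le C\ell\,\big(S+n(H/\ell)^p\big);
\]
\item if $a_0<a_i<a_n$ for $0<i<n$, then $u(0,\cdot)$ and $u(n,\cdot)$ move vertically upwards, in steps of length in $(0,1+H/\ell]$.
\end{enumerate}
The constant $C$ depends only on $p$ and on a bound for the slope of $\Gamma$.
\end{thm}

No bound is required on the inverse of the parametrization, or on how often the arc winds. Exposed vertices are supplied by the following observation.

\begin{lem}\label{lem:exposed}
Let $I$ be a closed interval which is contained in the horizontal projection of a simple polygonal arc and is longer than all edges of the arc. Then there is an exposed vertex with abscissa in $I$.
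\end{lem}

\begin{proof}
Otherwise, for each $a\in I$, the highest point of the arc with abscissa $a$ is interior to a unique non-vertical edge. The other edges have positive distance from the vertical ray starting at this point. So the edge depends locally constantly on $a$. A single edge then spans $I$, which is impossible.
\end{proof}

\subsection{Proof of the extension theorem}

We think of $t$ as time, call $u(\cdot,t)$ a row, and write $v(i,t)=u(i,t+1)-u(i,t)$.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
\emph{Step 1: Pockets.} The arc and the upward rays from $P_0$ and $P_n$ form a simple curve. Let $\Pi$ be the domain on its left, which contains the far upper part of the slab $\{a_0<x_1<a_n\}$. On each interval $[a_{i_k},a_{i_{k+1}}]$, take the least concave function whose graph lies on or above the part of the arc in the corresponding slab. These graphs join to a polygonal graph $\gamma$ over $[a_0,a_n]$. It passes through all $P_{i_k}$, and its corners are vertices of the arc.

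Let $P_{j_0},\dots,P_{j_q}$ be all the vertices of the arc that lie on $\gamma$, ordered by abscissa. They are exposed, and the rays from $P_{j_1},\dots,P_{j_{q-1}}$ are disjoint crosscuts of $\Pi$. Therefore $j_0<\dots<j_q$ and $j_{s+1}-j_s\le\ell$. The arc does not cross $\gamma$, so the segment from $P_{j_s}$ to $P_{j_{s+1}}$ is either an edge of the arc or a diagonal of $\Pi$. In the second case it cuts off a simple polygon with vertices $P_{j_s},P_{j_s+1},\dots,P_{j_{s+1}}$ in counterclockwise order. We call it a pocket.

Triangulate each pocket by diagonals, using all of its vertices. The triangles $(P_i,P_j,P_k)$, $i<j<k$, are nondegenerate and counterclockwise. Their index intervals $[i,k]$ are either nested or have disjoint interiors. Each of $[i,j]$ and $[j,k]$ belongs to an edge of the arc or to another triangle.

\emph{Step 2: The sweep.} The triangle $(P_i,P_j,P_k)$ is \emph{active} during the time interval
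\[
\big[\max\{j-i,k-j\},\;k-i\big],\qquad\text{of length }\tau=\min\{j-i,k-j\}.
\]
During this time its apex $u(j,\cdot)$ moves with constant velocity from $P_j$ to
\[
P_j^*=P_i+\frac{j-i}{k-i}(P_k-P_i).
\]
The points with indices in $[i,j]$ stay equally spaced between $P_i$ and the apex, and likewise those with indices in $[j,k]$. A point rests whenever its index is not interior to the interval of an active triangle.

This is consistent. Indeed, the triangles belonging to $[i,j]$ and $[j,k]$ finish at the times $j-i$ and $k-j$ and leave equally spaced points. Triangles which are active in the same time step have intervals with disjoint interiors. At time $\ell$ all triangles have finished, and the row runs along $\gamma$ with strictly increasing abscissae. Each $u(i,t)$ is a convex combination of points $P_j$ with $|j-i|\le\ell$.

\emph{Step 3: Energy.} Write $d_h=|P_{h+1}-P_h|^p$. On the interval of an active triangle, a row is a convex combination of the equally spaced configurations at the start and at the end of the activity. By Jensen's inequality, $D(u,[0,n]\times\{t\})\le\sum_hd_h$ for $t\le\ell$.

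For a triangle, let $I=[i,k]$ and let $I'$ be the shorter of $[i,j]$ and $[j,k]$, so that $|I'|=\tau$. Below, $h\in I$ means $[h,h+1]\subset I$. Comparing $P_j$ and $P_j^*$ with the other end of $I'$ gives
\[
\frac{|P_j-P_j^*|}{\tau}\le\frac1{\tau}\sum_{h\in I'}|P_{h+1}-P_h|+\frac1{|I|}\sum_{h\in I}|P_{h+1}-P_h|.
\]
Fewer than $|I|$ points move, for $\tau$ steps, and none is faster than the apex. So the contribution of the triangle to $\sum|v|^p$ is at most
\[
2^p\Big(|I|\sum_{h\in I'}d_h+\tau\sum_{h\in I}d_h\Big).
\]
Fix $h$. The triangles with $h\in I$ are nested and are active during disjoint parts of $[0,\ell]$, so their durations $\tau$ add up to at most $\ell$. Along those with $h\in I'$ the length $|I|$ at least doubles from one to the next, so these lengths add up to at most $2\ell$. Thus
\[
\sum_{t<\ell}\sum_i|v(i,t)|^p\le3\cdot2^p\,\ell\sum_hd_h .
\]

\emph{Step 4: Convexity.} By \eqref{eq:convex} we need
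\begin{equation}\label{eq:left}
\det(e,v(i,t))>0
\end{equation}
for the edges $e$ adjacent to the index $i$ in the rows $t$ and $t+1$. If $v(i,t)\ne0$, this holds, because the apex of an active triangle moves strictly to the left of both flanks.

If $v(i,t)=0$, we claim that there is a unit vector $\nu(i,t)$ with $\det(e,\nu(i,t))>0$ for all these edges. Let $0<i<n$. Measure angles at $u(i,t)$ counterclockwise from the outgoing edge of row $t$, and let the reversed incoming edge have angle $\alpha<2\pi$. In row $t+1$ these directions become $\phi$ and $\alpha-\phi'$. Here $0\le\phi,\phi'<\pi$, as each edge turns within an angle of a triangle. Moreover $\phi<\alpha-\phi'$. Indeed, either both edges rest on a diagonal or on $\gamma$, or the remaining angle contains the angle of the triangle with apex $P_i$, which has not yet started, or it contains the upward direction above $\gamma$. The admissible angles for $\nu$ form the set $(\phi,\pi)\cap(\alpha-\pi,\alpha-\phi')$, which is not empty. For $i=0$ any angle in $(\phi,\pi)$ will do, and $i=n$ is symmetric. In the situation of (iv), the first and last edges of all rows point strictly to the right, and we choose $\nu(0,t)=\nu(n,t)=e_2$.

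Now replace each vanishing velocity by $\sigma\nu(i,t)$. All points and edges change by $O(\sigma)$. For small $\sigma>0$, \eqref{eq:left} therefore holds everywhere. The estimates above persist with $S$ in place of $\sum d_h$. Row $\ell$ still has increasing abscissae and lies strictly below $\Gamma$.

\emph{Step 5: The lift.} During $[\ell,2\ell]$ move each point vertically, with constant speed, up to $\Gamma$. The cells are trapezoids which satisfy \eqref{eq:convex}. The speeds are at most $1+H/\ell$. The edges of the rows grow at most by a factor depending on the slope of $\Gamma$. This proves (i)--(iv).
\end{proof}

\section{The limiting density}\label{sec:density}

Assumption \ref{ass:growth} is in force throughout this section.

\subsection{Upper bound and continuity}

\begin{lem}\label{lem:upper}
Let $v$ be $C^1$ with $\det\nabla v>0$ in a neighborhood of $\overline\Omega$, and let $k\in\N$. For small $\e$ there are lattice maps $y_\e\to v$, proper on the cells in $\Omega$ and equal to $v$ at the lattice points outside the interior of $\Omega_\e$, such that
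\[
\limsup_{\e\to0}\ \e^2\sum_z\Wc(\dg y_\e(z))\le\int_\Omega W_k(\nabla v)\,dx.
\]
The convergence is uniform. If $v$ is injective, so is $y_\e$.
\end{lem}

\begin{proof}
The interpolation of $v$ converges to $v$ in $W^{1,\infty}$. For small $\e$ it is proper and locally injective, and it is injective if $v$ is. Consider the squares of the grid $\e k\Z^2$ that lie in $\Omega_\e$. In each square $R$, change the values in $R^\circ$ so as to minimize the average energy, up to an error $\e$, among proper maps. By the degree argument of Section \ref{sec:model}, this changes neither the image of $R$ nor injectivity.

The average energies of the squares are uniformly bounded, and the remaining cells contribute $o(1)$. Let $x\in\Omega$, $M=\nabla v(x)$, and let $M\cdot+\,\varphi$ be a competitor for $W_k(M)$. On the square containing $x$, the sum of $v$ and a rescaled translate of $\varphi$ is proper for small $\e$. Its average energy converges to that of the competitor. So the upper limit of the minimal average energy of this square is at most $W_k(\nabla v(x))$, and Fatou's lemma concludes the proof.
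\end{proof}

Apply the lemma on the unit square with $\e=1/N$, and let $k\to\infty$. If $v\in C^1$, $\det\nabla v>0$ and $v(x)=Mx$ outside a compact subset of $(0,1)^2$, we obtain
\begin{equation}\label{eq:qc}
\Wo(M)\le\int_{(0,1)^2}\Wo(\nabla v)\,dx.
\end{equation}

\begin{lem}\label{lem:cont}
$\Wo$ extends continuously to $\{\det M\ge0\}$ and is convex on every rank-one segment in $\{\det M>0\}$.
\end{lem}

\begin{proof}
Write $W=\Wo$. For convexity, insert $v(x)=Mx+j^{-1}\chi(x)h(j\,x\cdot n)a$ into \eqref{eq:qc}. Here $\chi$ is a cut-off function, and $h$ is smooth and periodic, such that $M+h'a\otimes n$ stays in the segment and equals one of its end points outside a set of small density. The gradient of $v$ is within $O(1/j)$ of the segment, so its determinant is positive for large $j$. As $W$ is bounded on bounded sets, convexity follows. It implies continuity on $\{\det M>0\}$.

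Let $G,G'$ lie in a bounded set, with $G-G'$ of rank one, $|G-G'|\le1$ and $0<\det G'\le\det G$. The determinant is affine on the line through $G'$ and $G$, so it is positive at $G'+(G-G')/|G-G'|$. Convexity gives
\begin{equation}\label{eq:onesided}
W(G)\le W(G')+C|G-G'|.
\end{equation}
In particular, adding a multiple of one row or column to the other changes $W$ at most by a constant times the size of the change.

Let $M$ have rank one, in suitable coordinates $M=\diag(\lambda,0)$. A matrix $G$ near $M$ with $\det G>0$ is brought to the form $\diag(a,s)$ by two such operations of size $O(|G-M|)$. By convexity in $a\in[\lambda/2,2\lambda]$, we get $W(G)=W(\diag(\lambda,s))+O(|G-M|)$. The bounded convex function $s\mapsto W(\diag(\lambda,s))$ has a limit as $s\downarrow0$.

Finally let $M=0$. Each rotation is a product of a bounded number of elementary shears with coefficients in $[-1,1]$. Hence $W(G)=W(\diag\sigma)+O(|G|)$, where $\sigma$ is the pair of singular values of $G$. By \eqref{eq:onesided}, $W(\diag\sigma)\le W(\diag\sigma')+C|\sigma|$ whenever $0<\sigma'\le\sigma$ componentwise. Letting first $\sigma'\to0$ and then $\sigma\to0$ shows that the limit exists.
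\end{proof}

\subsection{Changing the boundary values}

The next proposition takes the place of the usual cut-off argument. Let $E^\circ(f,R)$ be the energy of those cells for which $Q_z+[-r,r]^2\subset R$.

\begin{prop}\label{prop:lower}
Let $M\ne0$ with $\det M\ge0$, and let $A,\kappa>0$. There are a lattice rectangle $R\ni0$ and $\eta>0$ such that, for all large $N\in\N$, every proper and injective map $f$ on $NR$ with
\[
D(f,NR)\le A|NR|,\qquad\sup_{x\in NR}|f(x)-Mx|\le\eta N
\]
satisfies $E^\circ(f,NR)\ge(\Wo(M)-\kappa)|NR|$.
\end{prop}

\begin{proof}
We will keep $f$ on most of $NR$ and surround it by convex cells. The construction and its estimates involve only $D$. So we may carry it out in coordinates in which the lattice is turned by a multiple of $\pi/2$ and the target is rotated, and assume
\[
M=\begin{pmatrix}\lambda&b\\0&s\end{pmatrix},\qquad\lambda>0,\quad s\ge0.
\]
Let $R=[0,L]\times[-1,1]$ with $L$ a perfect square, $G=M+\delta\,e_2\otimes e_2$ and $\ell=\lceil\delta N\rceil$. We choose first $\delta$ small, then $L$ large, then $\eta$ small and finally $N$ large. Constants $C$ may depend on $M$, $A$ and the model, and $C_\delta$ also on $\delta$.

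\emph{Step 1: The long sides.} By averaging, choose an integer $n\in[(1-\sqrt\delta)N,\,N-2r-2]$ such that $D(f,\cdot)$ is at most $C\delta^{-1/2}LN$ on the $(2r+2)$-neighborhoods of the rows $x_2=\pm n$. Put $n'=n+2\ell$ and $h=(s+\delta)n'$.

The points $P_i=f(i,n)$ form a simple arc with $|P_i-(\lambda i+bn,sn)|\le\eta N$. Its edges are shorter than $\lambda\ell/8$. Lemma \ref{lem:exposed} gives an exposed vertex with abscissa in each of the intervals $bn+\lambda\ell\,[\frac k4,\frac k4+\frac18]$ that the arc covers. Their indices increase with $k$, in steps of at most $\ell$. Apply Theorem \ref{thm:ext} between the first and the last of them, with $\Gamma=\{y_2=h\}$ and $H=C\delta N$. Do the same below the row $x_2=-n$, after rotating lattice and target by $\pi$.

This gives a proper map $u$ on $[N,(L-1)N]\times[-n',n']$ which equals $f$ for $|x_2|\le n$ and satisfies $|u_1(x)-\lambda x_1|\le CN$. On the new cells, $D\le C\sqrt\delta LN^2$. The top and bottom rows are mapped strictly monotonically into the lines $\{y_2=\pm h\}$. On each of them
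\begin{equation}\label{eq:rows}
|u(x)-Gx|\le C\delta N\qquad\text{and}\qquad D\le C\delta^{-1/2}LN.
\end{equation}

\emph{Step 2: The short sides.} Again by averaging, choose columns $x_1=m_\pm$ with
\[
m_-,\ LN-m_+\in[\sqrt LN,2\sqrt LN]
\]
such that $D(u,\cdot)\le C\sqrt LN$ on their $(2r+2)$-neighborhoods. Consider points $q$ with $q_1\in(CN,\lambda LN-CN)$, where $C$ is so large that these abscissae lie between the images of the two short sides. The degree of $u$ at $q$ is $1$ if $|q_2|<h$ and $0$ if $|q_2|>h$. For large $L$ the two columns are mapped into this range of abscissae. Since $u$ is proper, each of them is mapped to a simple arc which joins the lines $\{y_2=\pm h\}$ and otherwise lies strictly between them.

We discard the parts $x_1<m_-$ and $x_1>m_+$. To the column $m_-$ we apply Theorem \ref{thm:ext}, rotated by $\pi/2$, with the end points as the only exposed vertices. In place of $\ell$ we take $\ell'=KN$, and we let $\Gamma=G(\{x_1=m_--2\ell'\})$. For a sufficiently large integer $K$, independent of $\delta$ and $L$, this line passes to the left of the arc, at horizontal distance at most $CN$. Its slope in the rotated coordinates is at most $|b|/\delta$. By (iv), the end points move outwards along $\{y_2=\pm h\}$ in steps of bounded length. The column $m_+$ is treated in the same way.

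Now $u$ is proper on $R'=[m_--2\ell',m_++2\ell']\times[-n',n']$. It maps each side of $R'$ strictly monotonically onto the corresponding side of the parallelogram $GR'$. The cells added in this step have $D\le C_\delta\sqrt LN^2$, and the short sides of $R'$ have $D\le C_\delta\sqrt LN$. There are $O(N)$ new points on $\partial R'$, and at these $|u(x)-Gx|\le CN$.

\emph{Step 3: Linear boundary values.} If $x$ lies on a side of $R'$ with outer normal $\omega$, set
\[
u(x+t\omega)=G(x+t\omega)+(1-t/\ell)\,(u(x)-Gx),\qquad0\le t\le\ell.
\]
At all other points outside $R'$ set $u(x)=Gx$. This is consistent, since $u(x)=Gx$ at the corners of $R'$. As $u(x)-Gx$ is parallel to the side of $GR'$, consecutive layers are mapped strictly monotonically into parallel lines. So all new cells are convex. By \eqref{eq:rows} and Step 2, the four layers have
\[
D\le C\sqrt\delta LN^2+C_\delta\sqrt LN^2 .
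\]

\emph{Step 4: Conclusion.} Let $R''$ be the rectangle $R'$ enlarged by $\ell+r$ on each side. Then $u\in\B(R'',G)$, and $|R''|\ge(1-C\sqrt\delta-CL^{-1/2})|NR|$. The cells whose $r$-neighborhood lies in $[m_-,m_+]\times[-n,n]$ contribute at most $E^\circ(f,NR)$ to $E(u,R'')$. The other cells number at most $C\delta LN^2+CN^2$. We bound their energy by Assumption \ref{ass:growth}, using the estimates above and the choice of $n$ and $m_\pm$. With \eqref{eq:tile} we obtain, for large $N$,
\[
\big(1-C\sqrt\delta-CL^{-1/2}\big)\Wo(G)\le\frac{E^\circ(f,NR)}{|NR|}+C\sqrt\delta+C_\delta L^{-1/2}.
\]
The claim follows from Lemma \ref{lem:cont} and the order in which the parameters were chosen.
\end{proof}

\subsection{Collapsed cells}

At $M=0$ there is no direction in which the rows advance, and we argue differently. Let
\[
w_0=\lim_{a\downarrow0}\ \inf\{\Wc(\dg y(0)):y\text{ is proper on }Q_0,\ |y(Q_0)|<a\}.
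\]

\begin{lem}\label{lem:collapse}
We have $\Wo(M)\ge w_0$ whenever $\det M=0$. Under Assumption \ref{ass:sym}, $\Wo(0)=w_0$.
\end{lem}

\begin{proof}
For a map in $\B([0,N]^2,G)$ the mean area of a deformed cell is $\det G$. So the fraction of cells with area at least $a$ is at most $\det G/a$. This gives the first claim.

For the second we use the period-two patterns of \cite{FT}. The values of a map on $\{0,1\}^2$ can be written, up to a constant, as
\[
f(x)=Mx+(-1)^{x_1+x_2}\xi,\qquad M\in\R^{2\times2},\ \xi\in\R^2.
\]
If $Q_0$ is proper, its deformed area is $\det M>0$. Use the same formula on all of $\Z^2$. Up to translation, every cell is deformed either like $Q_0$, or like $Q_0$ under $-f((1,1)-\cdot\,)$. So $f$ is proper, hence injective, and all cells have the same energy. Proposition \ref{prop:lower} gives $\Wo(M)\le\Wc(\dg f(0))$.

Apply this to a sequence of cells which realizes $w_0$. It is bounded by Assumption \ref{ass:growth}, so we find a singular $M_*$ with $\Wo(M_*)\le w_0$. If $M_*=0$, we are done. Otherwise, in suitable coordinates, $M_*=\lambda e_1\otimes e_1$. The matrices $tM_*+\sigma(e_1\otimes e_2-e_2\otimes e_1)$, $|t|\le1$, form a rank-one segment with determinant $\sigma^2$. Letting $\sigma\to0$ in Lemma \ref{lem:cont}, we get
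\[
\Wo(0)\le\tfrac12\big(\Wo(M_*)+\Wo(-M_*)\big).
\]
Since $\Wo$ is even by Assumption \ref{ass:sym}, the right hand side is at most $w_0$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Compactness and $\Gamma$-convergence}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The gradients $\nabla y_k$ are bounded in $L^p$ on compact subsets of $\Omega$, with an asymptotic bound independent of the subset. By \eqref{eq:osc}, after adding constants and passing to a subsequence, $y_k\to y$ locally uniformly, and $y\in W^{1,p}(\Omega;\R^2)$. It suffices to show that $y\circ\Psi_t\in\A$ for every $t$.

Choose a Jordan polygon $X_0$ with $\Psi_t(\overline\Omega)\subset X_0\subset\subset\Omega$ such that a subsequence of $y_k$ is bounded in $W^{1,p}(\partial X_0)$. By the theorems of Fubini and Fatou, almost every member of a family of parallel polygons will do. If $y$ is constant on $\partial X_0$, it is constant in $X_0$ and the claim is obvious. So we may assume that its first component is not constant on $\partial X_0$. Take points of $\partial X_0$ at which the first component of $y_k$ is minimal and maximal. By uniform convergence they stay a fixed distance apart.

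Fix a polygonal collar $X\setminus X_0$ and cut it, starting at these two points, into two discs. These can be parametrized over a square by uniformly bi-Lipschitz piecewise affine maps. Fix also a large square $Y$. Map the two cuts to the horizontal segments that join the leftmost and the rightmost point of $y_k(\partial X_0)$ to $\partial Y$. Map the two arcs of $\partial X$ to the corresponding arcs of $\partial Y$. Use constant speed on each of these four pieces.

Theorem \ref{thm:quoted}(iii), applied to both discs, extends $y_k|_{X_0}$ to a homeomorphism $\overline X\to\overline Y$. These extensions are bounded in $W^{1,p}$ and uniformly Lipschitz on $\partial X$, hence equicontinuous. A limit $h$ agrees with $y$ on $X_0$. By Theorem \ref{thm:quoted}(ii), $h$ is a strong limit of diffeomorphisms, which preserve orientation since they have degree one. Composing them with $\Psi_t$ proves the claim.
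\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on $\Wo$ were shown in Section \ref{sec:model} and Lemma \ref{lem:cont}.

\emph{Upper bound.} If $v$ is an orientation preserving $C^1$-embedding of a neighborhood of $\overline\Omega$, Lemma \ref{lem:upper} with $k\to\infty$ gives $\Gamma\text{-}\limsup F_\e(v)\le F(v)$. By Lemma \ref{lem:cont} and the growth of $\Wo$, the functional $F$ is continuous on $\A$ for the $W^{1,p}$-norm. As the $\Gamma$-$\limsup$ is lower semicontinuous, the bound holds on all of $\A$.

\emph{Lower bound.} We use the blow-up method \cite{FM}. Let $y_\e\to y$ along a sequence on which the energies converge to a finite limit. By Theorem \ref{thm:compact}, $y\in\A$ and the convergence is locally uniform. In particular $\det\nabla y\ge0$ almost everywhere. Along a subsequence, the measures $\e^2\sum_z\Wc(\dg y_\e(z))\,\delta_z$ converge weakly$^*$ in $\Omega$ to some $\mu$. Let $w$ be the density of its absolutely continuous part. At almost every $x_0$, the map $y$ is differentiable with $\det\nabla y(x_0)\ge0$, and
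\[
\frac{\mu(x_0+\rho R)}{|\rho R|}\to w(x_0)<\infty\qquad(\rho\to0)
\]
for each of the countably many closed lattice rectangles $R\ni0$.

Suppose that $M=\nabla y(x_0)\neq0$. Take $R$ and $\eta$ from Proposition \ref{prop:lower}, for $A=C(1+w(x_0))$ and any $\kappa>0$. Let $x_\e\to x_0$ be lattice points, $N=\lfloor\rho/\e\rfloor$ and
\[
f(x)=\e^{-1}\big(y_\e(x_\e+\e x)-y(x_0)\big).
\]
If first $\rho$ and then $\e$ is small, $f$ satisfies the hypotheses of the proposition. We conclude that $w(x_0)\ge\Wo(M)-\kappa$, and hence $w(x_0)\ge\Wo(M)$.

Suppose that $\nabla y(x_0)=0$. For small $\e$, the square $x_0+[-\rho,\rho]^2$ is mapped injectively into a ball of radius $o(\rho)$. So for each $a>0$, the fraction of its cells with rescaled area at least $a$ tends to zero with $\rho$. Thus $w(x_0)\ge w_0$. Altogether,
\begin{equation}\label{eq:liminf}
\liminf_{\e\to0}F_\e(y_\e)\ge\int_{\{\nabla y\ne0\}}\Wo(\nabla y)\,dx+w_0\,|\{\nabla y=0\}|.
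\end{equation}
The right hand side is $F(y)$ if $\nabla y\neq0$ almost everywhere. By Lemma \ref{lem:collapse}, it is $F(y)$ for all $y\in\A$ under Assumption \ref{ass:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdry} and Corollary \ref{cor:min}]
For small $\e$, the interpolation $g_\e$ of $g$ is a homeomorphism of $\R^2$, and $g_\e\to g$ uniformly. Maps $y_\e$ of bounded energy are homeomorphisms of $\R^2$ which equal $g_\e$ outside $\Omega$ and are bounded in $W^{1,p}_{loc}(\R^2)$. By \eqref{eq:osc}, a subsequence converges uniformly. Its limit is also the uniform limit of $g\circ g_\e^{-1}\circ y_\e$, and so it belongs to $\A_g$. Since $F^g_\e\ge F_\e$, the lower bound follows from Theorem \ref{thm:main}.

For the upper bound let $y\in\A_g$. By Theorem \ref{thm:quoted}(ii), $y$ is a strong limit of homeomorphisms $h$ of $\R^2$ with $h=g$ outside $\Omega$. Each $h$ is the strong limit of
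\[
g\circ\Psi_t\circ g^{-1}\circ h\circ\Psi_t^{-1},
\]
and these maps equal $g$ outside a compact subset of $\Omega$. By Theorem \ref{thm:quoted}(i), $y$ is therefore a strong limit of smooth diffeomorphisms which equal $g$ near $\partial\Omega$. For these, the maps of Lemma \ref{lem:upper} are admissible for $F^g_\e$, and we conclude as before. The corollary is the standard consequence of compactness and $\Gamma$-convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:barrier}]
For large $K$ the truncated energy satisfies Assumption \ref{ass:growth}, with a lower bound independent of $K$, and its constant $w_0$ is at least $K$. So $W_*$ is lower semicontinuous and coercive. By Lemma \ref{lem:collapse} it is infinite on singular matrices. Hence $W_*(M)\to\infty$ as $\det M\to0$.

Let $F_*$ be the asserted limit. For any $K_\e\to\infty$, we apply \eqref{eq:liminf} to $F^K_\e$ with $K$ fixed and then let $K\to\infty$. This gives the lower bound.

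For the upper bound, choose $y_1,y_2,\dots$ such that the pairs $(y_i,F_*(y_i))$ are dense in $\{(y,F_*(y)):F_*(y)<\infty\}\subset L^p\times\R$. The upper bound for $F^K_\e$ was proved on all of $\A$. So there is $\e_K>0$ such that, for all $\e\le\e_K$ and $i\le K$, some lattice map within distance $1/K$ of $y_i$ has energy $F_\e^K$ at most $F_*(y_i)+1/K$. Every $K_\e\to\infty$ with $\e\le\e_{K_\e}$ then has the required property.
\end{proof}

\subsection{Coiled configurations}

\begin{proof}[Proof of Proposition \ref{prop:coil}]
Identify the target with $\mathbb C$, and let $\Lambda=\{0,1,2\}\times\{0,1\}$ and $r=1$. Let $\Wc$ be the $p$-th power of the distance to the set of rotated copies of the discrete gradient of $x\mapsto{\rm i}^{x_1}$. Let $N$ exceed the number of rows that meet $\Omega$, and set
\[
y_\e(\e x)=\e\,\big(1-\sigma_\e(x_2+Nx_1)\big)\,{\rm i}^{x_1}.
\]
For sufficiently small $\sigma_\e>0$ this is an injective spiral with convex cells. Both $y_\e$ and $F_\e(y_\e)$ tend to zero.

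On the other hand, every row of a map in $\B([0,N]^2,M)$ is a simple polygonal line which agrees with a straight line outside a bounded set. Its turning angles lie in $(-\pi,\pi)$ and add up to zero. So at least one fifth of them are at most $\pi/4$. The corresponding cells have energy at least $c>0$, because the turning angle of ${\rm i}^{x_1}$ is $\pi/2$. Thus $\Wo\ge c/5$.
\end{proof}

\subsection{The counterexample in three dimensions}

We first construct a chain of triangles which carries a sign at each site. Let $a_0=0$ and $a_{i+1}-a_i=e_{i+1}$ for $i\in\Z$, where the indices of the unit vectors are taken modulo $3$. For small $\delta>0$ put
\[
c_i=a_i-\delta(5e_{i+1}+2e_{i+2}+e_{i+3}),\qquad c_i'=a_i+\delta(e_{i+1}+2e_{i+2}+5e_{i+3}).
\]
Let $\Sigma$ be the ribbon formed by the triangles $a_{i-1}a_ia_{i+1}$. Let $K$ consist of $\Sigma$ and the triangles $a_{i-1}a_ic_i$ and $a_ia_{i+1}c_i$. Define $K'$ in the same way with $c_i'$. The shift $i\mapsto i+1$ is realized by a screw motion, and the rotation $x\mapsto-(x_3,x_2,x_1)$ maps $K$ onto $K'$, reversing the indices.

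The complex $K$ is embedded. Indeed, $\Sigma$ belongs to the standard triangulation of $\Z^3$, and the other triangles shrink to its edges as $\delta\to0$. So only the cones at $a_0$ have to be checked. With $c=c_0/\delta=(-5,-2,-1)$, the cones spanned by $(-e_3,c)$ and $(e_1,c)$ meet the cones of $\Sigma$, which are spanned by $(-e_3,-e_2-e_3)$, $(-e_3,e_1)$ and $(e_1,e_1+e_2)$, only in the common rays. The triangles containing $c_{\pm1}$ have arbitrarily narrow cones at $a_0$.

Four triangles contain the edge $a_0a_1$. In the normal coordinates $(x_2,-x_3)$ they point in the following directions:
\[
\begin{array}{c|cccc}
\text{third vertex}&a_2&a_{-1}&c_0\text{ or }c_0'&c_1\text{ or }c_1'\\\hline
K&(1,0)&(0,1)&(-2,1)&(-5,2)\\
K'&(1,0)&(0,1)&(2,-5)&(1,-2)
\end{array}
\]
In both cases they are listed in counterclockwise order. For an orientation preserving embedding $y$ which is affine on the triangles of $K$, let $s_i(y)=1$ if the tetrahedron $y(a_{i-1})y(a_i)y(a_{i+1})y(c_i)$ has the same strict orientation as $a_{i-1}a_ia_{i+1}c_i$. Otherwise let $s_i(y)=-1$.

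\begin{lem}\label{lem:sign}
Let $y$ be an orientation preserving embedding of a neighborhood of the edge $a_ia_{i+1}$ and of the four triangles containing it, affine on these triangles. Then $s_{i+1}(y)=1$ implies $s_i(y)=1$.
\end{lem}

\begin{proof}
The map $y$ preserves the cyclic order of the four triangles. Hence the counterclockwise dihedral angle from $y(a_{i-1})$ to $y(c_i)$ is contained in the one from $y(a_{i+2})$ to $y(c_{i+1})$. In $K$ both angles are less than $\pi$. So the first is less than $\pi$ exactly if $s_i(y)=1$, and the second exactly if $s_{i+1}(y)=1$.
\end{proof}

By the table, the simplicial map $K\to K'$ has $s_i=-1$ for all $i$. We now realize it by a deformation of a periodic triangulation. The chains are invariant under translation by $(10,10,10)$, and their other translates by $10\Z^3$ are disjoint from them. So we may regard $K$ and $K'$ as subsets of the torus $X=\R^3/10\Z^3$, in which $\Sigma$ is an annulus. For the facts on regular neighborhoods used below we refer to \cite{RS}.

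\begin{lem}\label{lem:isotopy}
The simplicial map $K\to K'$ extends to an orientation preserving piecewise affine homeomorphism $h$ of $X$ which is homotopic to the identity.
\end{lem}

\begin{proof}
The links of the vertices of $K$ are connected graphs, and the cyclic orders at the edges agree for $K$ and $K'$. So the embeddings of corresponding links in small spheres differ by orientation preserving homeomorphisms. Extending over neighborhoods of the vertices, then of the edges and then of the triangles, we obtain an orientation preserving piecewise affine homeomorphism $U\to U'$ of regular neighborhoods which extends $K\to K'$.

Both complexes collapse to $\Sigma$, through the free edges $a_{i\pm1}c_i$ and $a_{i\pm1}c_i'$. So $U$ and $U'$ are regular neighborhoods of $\Sigma$, and an ambient isotopy fixing $\Sigma$ moves $U'$ to $U$. The composition is a homeomorphism of the solid torus $U$ which fixes $\Sigma$ pointwise. It preserves the meridian and the longitude defined by $\Sigma$. Its restriction to $\partial U$ is therefore isotopic to the identity, and it extends to $X$ by the identity outside a collar of $U$. This extension acts trivially on the fundamental group of $X$, so it is homotopic to the identity. Undoing the isotopy gives $h$.
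\end{proof}

The triangulation must not subdivide $K$. This is arranged by padding the triangles, in the spirit of the extension of triangulations in \cite{Bing}.

\begin{lem}\label{lem:triang}
There are a triangulation $T$ of $X$ containing $K$ as a subcomplex and an orientation preserving homeomorphism $B$ of $X$ which is affine on each tetrahedron of $T$, is homotopic to the identity and equals $h$ on $K$.
\end{lem}

\begin{proof}
Take a fine triangulation $T_0$ on whose simplices $h$ is affine and which contains a subdivision of the barycentric subdivision of $K$ as a full subcomplex. Cut $T_0$ open along $K$. A vertex inside a triangle of $K$ gets one copy for each side. A vertex inside an edge of $K$ gets one copy for each dihedral sector, where a free edge has a single sector of angle $2\pi$. The vertices of $K$ are not duplicated.

Move the copies by $t\,d$ with small $t>0$. On each side of each triangle, the field $d$ is affine on the barycentric subtriangles. It vanishes at the vertices, equals the unit bisector of the sector at the midpoints of the edges, and equals the unit normal pointing to that side at the barycenter. The tetrahedra of $T_0$ remain positively oriented.

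For each sector, an edge of $K$ and its moved copy bound a flat triangle, which we triangulate by coning from its barycenter. For each side of each triangle $\sigma$ of $K$, a sphere is formed by $\sigma$, three of these flat triangles, and the moved copy of $\sigma$. We cone this sphere from the point at height $t/2$ above the barycenter of $\sigma$. For small $t$, this point lies strictly on the inner side of the plane of every face of the sphere. So the new tetrahedra are positively oriented, and $K$ is not subdivided.

Every triangle now belongs to exactly two tetrahedra, which induce opposite orientations on it. The tetrahedra thus form a closed oriented pseudomanifold, which is mapped to $X$ with positive local degree everywhere. Its total volume tends to $|X|$ as $t\to0$, so the degree is one and the map is bijective. This defines $T$.

The same construction applied to $h(T_0)$ and $K'$ gives a triangulation with the same combinatorics. The simplicial map $B$ between the two equals $h$ on $K$. It is uniformly close to $h$, and hence homotopic to it.
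\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Lift $T$ and $B$ to $\R^3$, so that $B(x)-x$ is $10\Z^3$-periodic. Let $n=(1,1,1)/\sqrt3$ and $M_0=\Id+n\otimes n$. Let $V$ be the set of vertices of the tetrahedra that meet the period cube $[0,10]^3$. Define $\Wc$ as the $p$-th power of the distance of $y|_V$ from the set of all rigid motions of $B|_V$ and of $(x\mapsto M_0x)|_V$. This energy is continuous and frame indifferent. It depends only on differences of the values of $y$ and has two-sided $p$-growth in them. The energy $F_\e$ is $\e^3$ times the sum of $\Wc$ over the rescaled period cubes in the interior of $\Omega$.

The maps $\e B(x/\e)$ and $M_0x$ are admissible and have zero energy. So the $\Gamma$-limit vanishes at the identity and at $M_0x$. Consider
\[
v(x)=x+\max\{x\cdot n,0\}\,n,
\]
and suppose that $y_\e\to v$ and $F_\e(y_\e)\to0$ along a sequence. Then $y_\e$ is bounded in $W^{1,p}_{loc}$, and $\det\nabla y_\e\rightharpoonup\det\nabla v$ weakly in $L^{p/3}_{loc}$.

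All but a vanishing fraction of the cubes are close to a rigid motion either of $B$ or of $M_0x$. The mean of the determinant over a cube is $1$ for $B$ and $2$ for $M_0x$, and the errors tend to zero in $L^1_{loc}$. Since $\det\nabla v$ equals $1$ on $\{x\cdot n<0\}$ and $2$ on $\{x\cdot n>0\}$, almost all cubes in the first half of the ball are of type $B$, and almost all in the second half are of type $M_0$.

The chains run in the direction $n$, with increasing indices. So for small $\e$ some chain passes, within a compact subset of $\Omega$, first through a cube of type $B$ and later through a cube of type $M_0$. It has $s_i=-1$ in the former and $s_j=1$ in the latter, with $i<j$. This contradicts Lemma \ref{lem:sign}, and so $\Gamma\text{-}\liminf F_\e(v)>0$. A functional $\int_\Omega W(\nabla y)\,dx$ with $W(\Id)=W(M_0)=0$ would vanish at $v$.
\end{proof}

\end{document}
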